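\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\rapp}[1]{App.\,\ref{#1}}
\newcommand{\rtab}[1]{Tab.\,\ref{#1}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Suppressing the error channels of quantum nondemolition spin measurements\\ by phase-locked tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum nondemolition (QND) readout of a spin through an ancilla electron is limited by spin flips that occur when the ancilla tunnels. Existing theory ties the flip probability to the hybridization of the spin eigenstates, and the best existing protocol reduces the error to that of a single ionization of the ancilla. Here, we show how to go below this limit without switching off the spin coupling. The tunnel barrier is opened in short periodic windows, and a weak phase-locked drive makes the hybridization pass through zero in each of them. We first derive the rate equations and error bounds for this scheme, and solve the case of exchange-coupled electrons in closed form. For a Zeeman energy difference of 100\,MHz, windows of 1\,ns reduce the flipping rates thirtyfold. We prove that this is optimal, to leading order in the duty cycle, among all barrier pulses and all modulations that do not enlarge the Zeeman energy difference. We then turn to nuclear spins, where errors from anisotropic hyperfine and quadrupole couplings vanish as the second or fourth power of the window length. The weak electron-nuclear flip-flop channel remains.
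\end{abstract}

\maketitle

\section{Introduction}
A quantum nondemolition (QND) measurement leaves a system in the eigenstate that it has reported \cite{braginsky1996}. It can therefore be repeated until the outcome is certain, which makes it the basis of high-fidelity spin readout \cite{pla2013,nakajima2019,xue2020} and a building block for error correction \cite{vuillot2026}. In many semiconductor devices, the spin that holds the data is measured through an ancilla electron. The ancilla is flipped conditionally on the data, an excited ancilla tunnels to a lead, and a charge sensor registers the event \cite{elzerman2004}. However, the exchange or hyperfine coupling that permits the conditional flip does not commute with the data Hamiltonian. The eigenstates change whenever the ancilla leaves or returns, and the data spin can flip. This is known as ionization shock.

Joecker \emph{et al.} \cite{joecker2024} described these errors by rate equations, in which each QND-violating transition is weighted by an overlap between eigenstates with and without the ancilla. For an exchange coupling $J$ and a Zeeman energy difference $\Delta\epsilon$, this weight is $s^2\approx(J/2\Delta\epsilon)^2$, typically $2.5\times10^{-3}$. They obtained the corresponding weights for isotropic and anisotropic hyperfine couplings as well.

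Later work has followed two routes. The first changes the static Hamiltonian. Monir \emph{et al.} \cite{monir2024} reduce the backaction in multi-donor qubits by donor placement and Stark shifts, and readout sweet spots have been identified for spin-orbit qubits \cite{svastits2025}. The second route reduces the number of tunnel events. The adaptive protocol of Vaartjes \emph{et al.} \cite{vaartjes2025} ideally needs only one ionization per measurement. It raised the readout fidelity of a $^{123}$Sb nucleus from 98.93\% to 99.61\%, at which point the error matches that of a single ionization shock. For a given spin Hamiltonian, this is to our knowledge the best result so far for readout through a lead.

The purpose of this paper is to reduce the error of the individual tunnel event. Under a periodic drive, the role of the eigenstates is taken by Floquet states, whose hybridization oscillates in time. We choose the drive such that the hybridization vanishes once per period, and allow tunneling only around those instants.

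Stroboscopic QND measurement is an old idea. It was introduced for oscillators \cite{braginsky1978,thorne1978}, and Jordan and B\"uttiker \cite{jordan2005}, building on Ref.~\cite{averin2002}, proposed to couple a qubit to a detector once per period of its free precession. Modulated couplings have also been used to read out driven superconducting qubits \cite{eddins2018,gandon2022}, and exchange gates can be timed to complete a flip-flop oscillation \cite{russ2018}. Our problem differs in that the noncommuting coupling cannot be pulsed. It stays on for as long as the ancilla is present, so the data spin evolves under several Hamiltonians for random times, and all of them must be synchronized at once. In the weak-tunneling regime of Ref.~\cite{joecker2024}, pulsing the barrier without a drive gives no gain.

In Sec.~\ref{Sec:Scheme} we define the scheme and give the rates and error bounds for an arbitrary data spin. Section~\ref{Sec:Exchange} solves the case of Heisenberg exchange and establishes a matching lower bound. Section~\ref{Sec:Donors} treats donor electrons, anisotropic hyperfine coupling and high-spin nuclei, and Sec.~\ref{Sec:Conclusion} summarizes the results and their limits. All results are analytical, and the numbers quoted are evaluations of the formulas. We set $\hbar=1$, quote energies as frequencies after dividing by $2\pi$, and write $\sinc x=\sin x/x$.

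\section{Pulsed tunneling: Stroboscopic QND readout scheme}
\label{Sec:Scheme}
We use the setup of Ref.~\cite{joecker2024}, with a data spin that may have any finite number of levels. Without the ancilla, the system is in a one-particle (1P) state and has the Hamiltonian $\hat H_{\rm D}$. With the ancilla, it is in a two-particle (2P) state and has the Hamiltonian $\hat H_{\rm D}+\hat H_{\rm A}+\hat H_{\rm C}$. The coupling $\hat H_{\rm C}$ includes every effect of the ancilla on the data. The ancilla is connected to a lead by
\begin{align}
\hat H_{\rm T}(t)=\sqrt{g(t)}\sum_{k,\sigma}t_0\,\hat a^\dagger_\sigma\hat c_{k\sigma}+{\rm h.c.},
\label{Eq:HT}
\end{align}
where $\hat a^\dagger_\sigma$ and $\hat c^\dagger_{k\sigma}$ create an electron of spin $\sigma$ on the ancilla site and in the lead.

There are two new ingredients. First, the barrier transparency $0\le g(t)\le1$ is periodic with period $\tau$. Its time average $d=\langle g\rangle$ is the duty cycle. Unless stated otherwise, $g=1$ in windows of length $w$ centered on the multiples of $\tau$, and $g=0$ elsewhere. Second, the spin Hamiltonians contain a locking drive with the same period.

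Let $\hat U_1(t)$ and $\hat U_2(t)$ be the 1P and 2P propagators for a closed barrier, starting from the center of a window. The Floquet states $\ket{{\rm 1P}(t)}$ and $\ket{{\rm 2P}(t)}$ are the solutions that start from eigenvectors of $\hat U_1(\tau)$ and $\hat U_2(\tau)$. The golden rule for these states (\rapp{App:Lead}) gives
\begin{subequations}
\label{Eq:Rates}
\begin{align}
\Gamma^{\rm in}_{\rm 1P\to2P}&=d\,\Gamma_0\,\bar M_{\rm 1P,2P}\,f(\mu),\\
\Gamma^{\rm out}_{\rm 2P\to1P}&=d\,\Gamma_0\,\bar M_{\rm 1P,2P}\,[1-f(\mu)].
\end{align}
\end{subequations}
Here, $\Gamma_0$ is the tunnel rate of the open barrier, $f$ is the Fermi function, $\mu$ is the transition energy, and
\begin{align}
\bar M_{\rm 1P,2P}=\frac1d\Big\langle g(t)\sum_\sigma\big|\bra{{\rm 1P}(t)}\hat a_\sigma\ket{{\rm 2P}(t)}\big|^2\Big\rangle .
\label{Eq:M}
\end{align}
Without a drive the overlaps are constant, and $\bar M$ is the static weight of Ref.~\cite{joecker2024} for every $g$. With a drive, only the overlaps inside the windows count.

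Equation~(\ref{Eq:Rates}) rests on two conditions. Tunneling must be weak, meaning that the tunnel probability per period, $d\,\Gamma_0\tau$, is small compared to the eigenphase differences of the Floquet states that tunneling can superpose. The window must also be long enough to resolve the ancilla Zeeman splitting $\epsilon_{\rm A}$, with $f$ nearly constant over the resulting sidebands. The second condition only concerns the readout contrast, since $\Gamma^{\rm in}+\Gamma^{\rm out}=d\,\Gamma_0\bar M$ holds without it.

The measurement now proceeds as follows. The conditional rotation of the ancilla is performed as usual between static eigenstates, with the barrier closed. A transfer pulse maps the eigenstates onto the Floquet states. The locking drive and the barrier pulses then run for the whole read/load stage, after which a second transfer pulse maps the states back. The charge sensor sees ordinary tunnel events at the mean rate $d\,\Gamma_0$ and does not need to resolve the windows. If $\Gamma_0$ is raised by $1/d$, the read/load stage takes no longer than before.

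The measurement becomes QND for short windows if the data spin has a basis $\ket m$, with projectors $\hat P_m$, such that
\begin{align}
[\hat U_1(\tau),\hat P_m]=[\hat U_2(\tau),\hat P_m]=0\quad\text{for all }m.
\label{Eq:Condition}
\end{align}
This replaces the static condition $[\hat H_{\rm C},\hat H_{\rm D}]=0$. To quantify the remaining error, we define
\begin{align}
\lambda_{\rm C}&=\max\|[\hat P_m,\hat H_{\rm C}]\|,\quad
\lambda_{\rm D}=\max\|[\hat P_m,\hat H_{\rm D}]\|,\nonumber\\
\kappa&=2\max\|\hat H_{\rm C}\|,
\end{align}
with the operator norms maximized over $m$ and over the window. Let $p$ be the total weight $\bar M$ of the transitions that change $m$, starting either from a given 2P state, or from a given 1P state and a given spin of the incoming electron. We show in \rapp{App:Bounds} that \req{Eq:Condition} implies
\begin{align}
\sqrt p\le\frac{\lambda_{\rm C}\,w}{\sqrt{12}}+\frac{\kappa\lambda_{\rm D}\,w^2}{\sqrt{320}} .
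\label{Eq:pBound}
\end{align}
The energy denominator of the static hybridization has disappeared, and $1/w$ has taken its place. The error falls at least as $w^2$. If $\hat H_{\rm C}$ commutes with the $\hat P_m$, it falls as $w^4$.

The suppression does not depend on the golden rule. Directly from the Hamiltonian, \rapp{App:Bounds} also shows that the probability of a change of $m$ after $N$ windows obeys
\begin{align}
P_{\rm flip}\le N^2\left(2\lambda_{\rm C}w+\tfrac12\kappa\lambda_{\rm D}w^2\right)^2
\label{Eq:ExactBound}
\end{align}
for any tunnel rate and any state of the lead. This bound is useful for a few windows with strong tunneling, while \req{Eq:pBound} covers many windows with weak tunneling.

\section{Heisenberg exchange: Recovery of the QND condition}
\label{Sec:Exchange}
Two exchange-coupled electrons have the 2P Hamiltonian
\begin{align}
\hat H=\epsilon_{\rm A}\hat S_{{\rm A},z}+\epsilon_{\rm D}\hat S_{{\rm D},z}+J\,\vec S_{\rm A}\cdot\vec S_{\rm D}.
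\end{align}
We take $J>0$ to be fixed and $\Delta\epsilon=\epsilon_{\rm A}-\epsilon_{\rm D}>0$. The locking drive is a Stark modulation that replaces $\Delta\epsilon$ by $\Delta(t)$. The parallel 2P states and the 1P states then only acquire phases. In the basis $\{\ket{\uparrow_{\rm A}\downarrow_{\rm D}},\ket{\downarrow_{\rm A}\uparrow_{\rm D}}\}$, the remaining block is, up to a constant,
\begin{align}
\hat H=\tfrac12\left[\Delta(t)\,\hat\sigma_z+J\hat\sigma_x\right].
\label{Eq:Block}
\end{align}
Without the drive, the Bloch vector precesses at $\Omega=\sqrt{\Delta\epsilon^2+J^2}$ about $\vec b=(\sin2\theta,0,\cos2\theta)$, where $\tan2\theta=J/\Delta\epsilon$. The static weights are $s^2=\sin^2\theta$ for transitions that flip the data and $c^2=\cos^2\theta$ for those that do not \cite{joecker2024}.

\subsection{Locking sequence}
A square wave is sufficient to place the Floquet states where we need them. With $\vec b_\perp=(\cos2\theta,0,-\sin2\theta)$, define the axis
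\begin{align}
\vec n_\psi=\cos\psi\;\vec b-\sin\psi\;\vec b_\perp ,
\end{align}
which moves from $\vec b$ at $\psi=0$ to the $z$ axis at $\psi=2\theta$. Choose a small angle $\varphi>0$, and determine $\chi\in[0,\pi/2)$ and $\beta\in(0,\pi)$ from
\begin{align}
\tan\chi=\tan\frac\varphi2\,\sin\psi,\qquad\cos\beta=-\sin\frac\varphi2\,\cos\psi .
\label{Eq:Angles}
\end{align}
One period consists of three segments. In the first and the last, $\Delta=\Delta\epsilon$ for a time $\pi/2\Omega$ each. In the middle one, $\Delta$ is lowered to
\begin{align}
\Delta_1=J\cot(2\theta+\chi)
\end{align}
for a time $2\beta/\Omega_1$, where $\Omega_1=\sqrt{\Delta_1^2+J^2}$. Multiplying the three propagators (\rapp{App:Sequence}) gives exactly
\begin{align}
\hat U_2(\tau)=-e^{-i\varphi\,\vec n_\psi\cdot\vec\sigma/2},\qquad\tau=\frac\pi\Omega+\frac{2\beta}{\Omega_1}.
\label{Eq:Monodromy}
\end{align}
At the center of each window the Floquet states thus point along $\pm\vec n_\psi$. For $\psi=2\theta$ they are product states, and \req{Eq:Condition} holds for any ratio $J/\Delta\epsilon$. The drive can be weak, since $\Delta_1\to\Delta\epsilon$ and $\tau\to2\pi/\Omega$ as $\varphi\to0$. The weak-tunneling condition reads $\Gamma_0w\ll\varphi$.

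The same sequence provides the transfer pulses. Applying it $K$ times with the parameters $(\psi/2,\pi/K)$ in place of $(\psi,\varphi)$ produces a $\pi$ rotation about $\vec n_{\psi/2}$, which exchanges $\vec b$ and $\vec n_\psi$ exactly.

\subsection{Flipping rates}
Let $\vec r(t)$ be the Bloch vector of the Floquet state $\widetilde{\uparrow_{\rm A}\downarrow_{\rm D}}$, so that $-\vec r(t)$ belongs to $\widetilde{\downarrow_{\rm A}\uparrow_{\rm D}}$. Each contains the opposite spin configuration with probability $(1-r_z)/2$. We define
\begin{align}
\bar s^2=\frac{\langle g\,(1-r_z)\rangle}{2d},\qquad\bar c^2=1-\bar s^2 .
\end{align}
The nonzero weights in \req{Eq:M} are then
\begin{subequations}
\begin{align}
\bar M_{\uparrow_{\rm D},\uparrow_{\rm A}\uparrow_{\rm D}}&=\bar M_{\downarrow_{\rm D},\downarrow_{\rm A}\downarrow_{\rm D}}=1,\\
\bar M_{\uparrow_{\rm D},\widetilde{\downarrow_{\rm A}\uparrow_{\rm D}}}&=\bar M_{\downarrow_{\rm D},\widetilde{\uparrow_{\rm A}\downarrow_{\rm D}}}=\bar c^2,\\
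\bar M_{\uparrow_{\rm D},\widetilde{\uparrow_{\rm A}\downarrow_{\rm D}}}&=\bar M_{\downarrow_{\rm D},\widetilde{\downarrow_{\rm A}\uparrow_{\rm D}}}=\bar s^2 .
\end{align}
\end{subequations}
The rate equations are therefore those of Ref.~\cite{joecker2024}, with $\Gamma_0\to d\,\Gamma_0$ and $s^2\to\bar s^2$. For weak hybridization the flipping rates are linear in $s^2$. At equal mean tunnel rate, all of them are then multiplied by
\begin{align}
F=\frac{\bar s^2\bar c^2}{s^2c^2}\approx\frac{\bar s^2}{s^2},
\end{align}
at any temperature and for any choice of conditional rotations. The gain thus comes on top of any saving in the number of tunnel events.

A window with $w\le\pi/\Omega$ lies entirely in the segments with $\Delta=\Delta\epsilon$. There, $\vec r$ precesses about $\vec b$ and passes through $\vec n_\psi$ at $t=0$, so that
\begin{align}
r_z(t)=\cos\psi\cos2\theta+\sin\psi\sin2\theta\cos\Omega t .
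\end{align}
The average over the window replaces $\cos\Omega t$ by $S=\sinc(\Omega w/2)$. It is largest for $\tan\psi=S\tan2\theta$, slightly short of $\psi=2\theta$. For this choice, $(1-2\bar s^2)^2=\cos^22\theta+S^2\sin^22\theta$. Since $4\bar s^2\bar c^2=1-(1-2\bar s^2)^2$, we obtain
\begin{align}
F=1-\sinc^2\frac{\Omega w}{2}\approx\frac{(\Omega w)^2}{12}.
\label{Eq:F}
\end{align}
For short windows this means $\bar s^2\approx(Jw)^2/48$, independent of $\Delta\epsilon$. It saturates \req{Eq:pBound}, where $\lambda_{\rm C}=J/2$ and $\lambda_{\rm D}=0$.

\subsection{Lower bound for arbitrary pulses}
For a given peak tunnel rate, the duty cycle sets the speed of the readout. We therefore ask for the smallest $F$ at a given $d$. The Zeeman energy difference must be bounded for this question to make sense, as a larger value already reduces the static error.

Let $\Delta(t)$ be any periodic, piecewise continuous function with $|\Delta(t)|\le\Delta\epsilon$, and let $0\le g(t)\le1$ be any pulse shape with the same period. The period and the number of windows in it are arbitrary. We prove in \rapp{App:Lower} that
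\begin{subequations}
\label{Eq:Lower}
\begin{align}
F&\ge\tfrac12\left[1-\sinc(2\pi d)\right]&&\text{for }d\le1/3,\label{Eq:LowerA}\\
F&\ge1&&\text{for }d=1.\label{Eq:LowerB}
\end{align}
\end{subequations}
By \req{Eq:LowerB}, no such modulation improves on Ref.~\cite{joecker2024} while the barrier is static. The drive and the barrier pulses are both necessary.

For $\varphi\to0$, \req{Eq:F} becomes $F=1-\sinc^2(\pi d)$. This expression and \req{Eq:LowerA} both equal $\pi^2d^2/3+O(d^4)$. The best possible suppression is therefore
\begin{align}
F_{\rm opt}=\frac{\pi^2d^2}{3}+O(d^4),
\end{align}
and the square wave attains it. Even at $d=1/3$, the two expressions differ by only 8\%.

\section{Application to donor electrons and nuclear spins}
\label{Sec:Donors}
We now evaluate the scheme for electrons with an always-on exchange coupling, and then extend it to nuclear spins.

\subsection{Donor electrons with fixed exchange}
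\begin{table}
\caption{Suppression factor $F$ from \req{Eq:F}, lower bound from \req{Eq:Lower}, and weight $\bar s^2$ of the QND-violating transitions, for $\Delta\epsilon=100$\,MHz, $J=10$\,MHz and $\varphi=0.02$. The first row is the static case of Ref.~\cite{joecker2024}.}
\label{Tab:Exchange}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$w$ (ns)&$d$&$F$&bound&$\bar s^2$\\ \hline
static&1&1&1&$2.5\times10^{-3}$\\
2&0.199&0.126&0.121&$3.1\times10^{-4}$\\
1&0.0997&0.0328&0.0321&$8.1\times10^{-5}$\\
0.5&0.0498&0.0083&0.0081&$2.0\times10^{-5}$
\end{tabular}
\end{ruledtabular}
\end{table}

We take $J/\Delta\epsilon=1/10$ as in Ref.~\cite{joecker2024}, with $\Delta\epsilon=100$\,MHz. The choice $\varphi=0.02$ gives $\tau\approx10.03$\,ns and a modulation depth $\Delta\epsilon-\Delta_1\approx1$\,MHz. A transfer pulse of the same depth has $K\approx80$ and lasts $0.8\,\mu$s. For a mean tunnel rate of $5\times10^4\,{\rm s}^{-1}$ we have $\Gamma_0w=5\times10^{-4}\ll\varphi$, as required.

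The results are listed in \rtab{Tab:Exchange}. Reference~\cite{joecker2024} found that an $\uparrow_{\rm D}$ donor electron flips at about $7\,{\rm s}^{-1}$ during readout, of which $1\,{\rm s}^{-1}$ is intrinsic relaxation. Windows of 1\,ns reduce the measurement-induced part from about $6\,{\rm s}^{-1}$ to $0.2\,{\rm s}^{-1}$, so that it is no longer the dominant error.

The tolerances can be estimated to leading order in $\theta$, $\varphi$ and $d$. A static offset $\delta$ of the Zeeman energy difference adds $\delta\tau\,\vec b$ to the rotation vector $\varphi\vec n_\psi$. This changes $\psi$ by a fraction $\delta\tau/\varphi$ and raises $F$ by $(\delta\tau/\varphi)^2$, which is $10^{-3}$ for $\delta=10$\,kHz. The transfer pulses add an error of the same order. Because the states are locked to the drive, the effect of the offset does not grow during the read/load stage. A delay $t_{\rm d}$ between drive and barrier adds $(\Omega t_{\rm d})^2$ to $F$, which is $10^{-3}$ for 50\,ps. A residual transparency $g_{\rm off}$ of the closed barrier adds about $2g_{\rm off}/d$, which is $2\times10^{-3}$ for $g_{\rm off}=10^{-4}$ and $d=0.1$.

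The main addition to the hardware is thus a fast gate on the barrier to the lead. Barriers are switched on these time scales in single-electron pumps \cite{kaestner2015}.

\subsection{Nuclear spin with anisotropic hyperfine coupling}
For a nuclear data spin, the electron Zeeman splitting $\epsilon_{\rm e}$ is by far the largest spin energy, and the errors fall into two classes. The flip-flop part of the contact hyperfine coupling $A$ mixes the two electron spin manifolds, with weight
\begin{align}
p_{\rm ff}\approx\left(\frac{A}{2\epsilon_{\rm e}}\right)^2\left[I(I+1)-m(m\pm1)\right]
\label{Eq:FlipFlop}
\end{align}
for a nucleus of spin $I$. Our scheme does not reduce this weight. Doing so would take $w\ll1/\epsilon_{\rm e}$, at which point tunneling is no longer spin selective.

Anisotropic hyperfine and quadrupole couplings instead mix nuclear states within one manifold. Their energy denominators are nuclear frequencies, so these errors can be removed with $w\gg1/\epsilon_{\rm e}$. To describe them, we eliminate the terms that flip the electron spin and count \req{Eq:FlipFlop} separately. The nucleus then evolves under
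\begin{align}
\hat H_\alpha+u(t)\hat X_\alpha,\qquad\alpha\in\{\downarrow,\emptyset,\uparrow\},
\label{Eq:Sectors}
\end{align}
where the sector $\alpha$ is the state of the ancilla, $\emptyset$ denotes its absence, and $u(t)$ is a common radio-frequency drive. Tunneling changes $\alpha$ and acts as the identity on the nucleus. Equation~(\ref{Eq:Condition}) requires that the three one-period propagators have a common eigenbasis.

For $I=1/2$ and the coupling $\hat S_z(A\hat I_z+D_{xz}\hat I_x)$, we have
\begin{align}
\hat H_\alpha=\omega_\alpha\hat I_z+\sigma_\alpha D_{xz}\hat I_x,\qquad\hat X_\alpha=\frac{\omega_\alpha}{\epsilon_{\rm n}}\hat I_x .
\label{Eq:Aniso}
\end{align}
Here, $\sigma_\alpha=-\frac12,0,\frac12$, the nuclear Zeeman splitting is $\epsilon_{\rm n}$, and $\omega_\alpha=\epsilon_{\rm n}+\sigma_\alpha A$. The prefactor of $\hat X_\alpha$ is the hyperfine enhancement of the drive. We apply three tones, $u(t)=\sum_ju_j\cos\nu_jt$, at distinct multiples of $2\pi/\tau$. To first order, all three Floquet axes are tilted by the same angle $\vartheta$ from $z$ at $t=0$ if
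\begin{align}
\frac{\sigma_\alpha D_{xz}}{\omega_\alpha}+\frac{\omega_\alpha^2}{\epsilon_{\rm n}}\sum_{j=1}^3\frac{u_j}{\omega_\alpha^2-\nu_j^2}=\vartheta\quad\text{for all }\alpha.
\label{Eq:Tones}
\end{align}
We show in \rapp{App:Nuclear} that this linear system has a unique solution, which extends to an exact solution of \req{Eq:Condition} for sufficiently small $D_{xz}$.

The $^{29}$Si example of Ref.~\cite{joecker2024} has $\epsilon_{\rm n}=14.971$\,MHz, $A=4.508$\,MHz and $D_{xz}=106.2$\,kHz. Its static weights are $4.4\times10^{-6}$ and $2.4\times10^{-6}$ for a $\downarrow$ and an $\uparrow$ electron. We choose $1/\tau=2.13$\,MHz and the harmonics 6, 7 and 8. The smallest quasienergy splitting is then about 60\,kHz, so the mean tunnel rate should be well below $4\times10^5\,{\rm s}^{-1}$.

For $\vartheta=0$, \req{Eq:Tones} gives $u_j\approx(-0.61,-0.01,-0.95)$\,kHz, corresponding to fields of about 0.1\,mT or less. In \req{Eq:pBound}, $\lambda_{\rm C}\approx D_{xz}/4$ and the second term is negligible, so that
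\begin{align}
p\lesssim\frac{(D_{xz}w)^2}{192}\approx9\times10^{-9}\quad\text{for }w=2\,{\rm ns}.
\end{align}
Including $p_{\rm ff}\approx2\times10^{-9}$, the error is more than two hundred times smaller than the static one. The full gain requires $g_{\rm off}\lesssim10^{-6}$.

For $\tan\vartheta=D_{xz}/A$, the common basis diagonalizes the static coupling. Then $\lambda_{\rm C}$ only contains the small hyperfine enhancement of the drive, and the $w^4$ law dominates, with $\kappa\lambda_{\rm D}\approx\epsilon_{\rm n}D_{xz}/4$. The same bound on $p$ is now reached at $w=10$\,ns. The price is a stronger drive, $u_j\approx(-4.3,3.2,6.5)$\,kHz, and a larger hybridization between the windows.

For a single spin-1/2 nucleus, this error can also be removed by aligning the magnetic field with a principal axis of the hyperfine tensor. For a quadrupole tensor without axial symmetry, to which we turn next, no field direction removes the mixing.

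\subsection{High-spin nucleus with quadrupole coupling}
For any $I$, a locking drive and transfer pulses exist whenever the nuclear resonance lines of the three sectors have distinct frequencies. The precise statement and its proof are given in \rapp{App:Nuclear}. The construction is exact in the quadrupole coupling, works for any basis $\ket m$, and has $u=0$ inside the windows.

We choose the eigenbasis of $\hat I_z$. For a pair of states $m\ne m'$, let $W_\alpha=\bra{m'}\hat H_\alpha\ket m$, and let $\omega_\alpha$ be the difference of the two diagonal elements. To first order in $W_\alpha$, the static weight for tunneling of an electron with spin $\sigma$ is
\begin{align}
M=\left|\frac{W_\sigma}{\omega_\sigma}-\frac{W_\emptyset}{\omega_\emptyset}\right|^2 .
\end{align}
The locked Floquet state equals $\ket m$ at $t=0$. Inside the window, it acquires a relative amplitude
\begin{align}
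y_\alpha(t)=-iW_\alpha\int_0^te^{-i\omega_\alpha t'}dt'
\end{align}
on $\ket{m'}$, and $\bar M$ is the window average of $|y_\sigma-y_\emptyset|^2$.

In the Hamiltonian of Ref.~\cite{vaartjes2025}, the quadrupole tensor is the same in all sectors, so $W_\sigma=W_\emptyset=W$. Then $|y_\sigma-y_\emptyset|\le|W||\omega_\sigma-\omega_\emptyset|t^2/2$, and
\begin{align}
\frac{\bar M}{M}\le\frac{(\omega_\sigma\omega_\emptyset w^2)^2}{320},
\label{Eq:Quad}
\end{align}
independent of the tensor. A tensor that changes upon ionization adds a term of order $w^2$. In the extreme case $W_\sigma=0$, we find $\bar M/M\le(\omega_\emptyset w)^2/12$.

The $^{123}$Sb donor of Ref.~\cite{vaartjes2025} has $I=7/2$, $|\epsilon_{\rm n}|=7.74$\,MHz, $A=97.5$\,MHz and $\epsilon_{\rm e}=39.1$\,GHz. Its dominant errors have $|m-m'|=2$, for which $|\omega_\emptyset|\approx15.5$\,MHz and $|\omega_\sigma|\lesssim113$\,MHz. At $w=2$\,ns, \req{Eq:Quad} gives $2.4\times10^{-4}$, and the case $W_\sigma=0$ gives $3.2\times10^{-3}$. Both factors are smaller for $|m-m'|=1$.

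The measured infidelity of $4\times10^{-3}$ is attributed in Ref.~\cite{vaartjes2025} to a single, mostly quadrupolar, ionization shock. With the factors above, the quadrupolar part would drop to between $10^{-6}$ and about $10^{-5}$. The flip-flop weight in \req{Eq:FlipFlop}, averaged over $m$ and summed over the outgoing and the incoming electron, is $3\times10^{-5}$. The model thus predicts a backaction about a hundred times below the single-ionization limit.

This case is the hardest to realize. We have proven that the drive exists, but have not designed its shape or bounded its duration. It has to resolve closely spaced lines, so we expect a period of at least tens of microseconds, and correspondingly strict demands on the peak tunnel rate and on $g_{\rm off}$.

\section{Conclusion}
\label{Sec:Conclusion}
We have shown that the hybridization of the static eigenstates does not set the smallest possible error of a QND spin measurement. If tunneling is confined to short windows, and a drive aligns the Floquet states of all charge configurations inside them, the error is controlled by the window length.

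For exchange-coupled electrons, we gave the drive in closed form. It multiplies the flipping rates of Ref.~\cite{joecker2024} by $1-\sinc^2(\Omega w/2)$, which is optimal to leading order in the duty cycle. The lower bound assumes weak tunneling, a fixed exchange and bounded longitudinal control. It does not cover transverse driving during the read/load stage.

For nuclear spins, the anisotropic hyperfine and quadrupole channels fall as $w^2$ or $w^4$. The scheme lowers the error per tunnel event, and can be combined with the adaptive protocol of Ref.~\cite{vaartjes2025}, which lowers the number of events.

The scheme does not affect spin relaxation or the electron-nuclear flip-flop channel. It therefore brings no gain for an isolated $^{31}$P nucleus, where the latter is the only tunneling-induced error and is of order $10^{-6}$. The predictions have not been tested experimentally, and heating of the lead by the barrier pulses is not part of the model.

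\appendix
\section{Tunnel rates for a pulsed barrier}
\label{App:Lead}
We follow the standard Floquet treatment of sequential tunneling \cite{kohler2005}. Each Floquet state is a periodic vector times a phase $e^{-iEt}$. With $\mu=E_{\rm 2P}-E_{\rm 1P}$ and $\nu=2\pi/\tau$, we can therefore expand
\begin{align}
\sqrt{g(t)}\bra{{\rm 2P}(t)}\hat a^\dagger_\sigma\ket{{\rm 1P}(t)}=\sum_lC_{\sigma l}\,e^{i(\mu+l\nu)t}.
\end{align}
To first order in \req{Eq:HT}, the amplitude for absorbing a lead electron of energy $\epsilon_k$ and spin $\sigma$ is
\begin{align}
-it_0\sum_lC_{\sigma l}\int_0^te^{i(\mu+l\nu-\epsilon_k)t'}dt' .
\end{align}
For $t\gg\tau$, each term selects a different lead energy. We square, average over the lead occupations, and sum over $k$ and $\sigma$. For a constant density of states $\varrho$ and $\Gamma_0=2\pi|t_0|^2\varrho$, this gives
\begin{align}
\Gamma^{\rm in}_{\rm 1P\to2P}=\Gamma_0\sum_{\sigma,l}|C_{\sigma l}|^2f(\mu+l\nu).
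\end{align}
The reverse rate has $1-f$ in place of $f$. By Parseval's identity, $\sum_{\sigma,l}|C_{\sigma l}|^2=d\,\bar M_{\rm 1P,2P}$. The two rates thus add up to $d\,\Gamma_0\bar M$ for any $f$, and each is bounded by this value.

If $f$ is constant over the sidebands that carry the weight, we obtain \req{Eq:Rates}, with $\mu$ taken at their center. For a rectangular window and a constant overlap, the fraction of the weight further than $E\gg1/w$ from the center is about $2/(\pi Ew)$. This is 0.4\% for $w=1$\,ns and $E=\epsilon_{\rm A}/2=25$\,GHz.

Coherences between Floquet states average out under the weak-tunneling condition of Sec.~\ref{Sec:Scheme}, which leaves rate equations for the populations. For Heisenberg exchange, conservation of charge and of the total spin along $z$ means that tunneling only creates coherence between the two antiparallel states. Their eigenphases differ by $\varphi$.

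\section{Upper bounds on the error}
\label{App:Bounds}
We write $\hat P=\hat P_m$. If a propagator $\hat V(t_b,t_a)$ is generated by $\hat G(t)$, then integrating the derivative of $\hat V^\dagger\hat P\hat V$ gives
\begin{align}
\|[\hat P,\hat V(t_b,t_a)]\|\le\Big|\int_{t_a}^{t_b}\|[\hat P,\hat G(t)]\|\,dt\Big| .
\label{Eq:Duhamel}
\end{align}
In particular, $\|\hat U_1\hat P\hat U_1^\dagger-\hat P\|\le\lambda_{\rm D}|t|$ inside the window. It follows that
\begin{align}
\|[\hat P,\hat U_1^\dagger\hat H_{\rm C}\hat U_1]\|=\|[\hat U_1\hat P\hat U_1^\dagger,\hat H_{\rm C}]\|\le\lambda_{\rm C}+\kappa\lambda_{\rm D}|t| .
\label{Eq:Generator}
\end{align}
The operator $\hat V(t)=\hat U_1^\dagger(t)\hat U_2(t)$ is generated by $\hat H_{\rm A}+\hat U_1^\dagger\hat H_{\rm C}\hat U_1$, and $\hat H_{\rm A}$ commutes with $\hat P$. Hence
\begin{align}
\|[\hat P,\hat V(t)]\|\le\lambda_{\rm C}|t|+\tfrac12\kappa\lambda_{\rm D}t^2 .
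\label{Eq:Vbound}
\end{align}

By \req{Eq:Condition}, the Floquet states at $t=0$ can be taken as $\ket m$ and $\ket\phi\ket m$, with $\ket\phi$ an ancilla state. For tunneling out, the squared overlaps in \req{Eq:M}, summed over all $m'\ne m$, equal $\|(1-\hat P)\hat V(t)\ket\phi\ket m\|^2$. For an incoming spin $\sigma$, they equal $\|(1-\hat P)\hat V^\dagger(t)\ket\sigma\ket m\|^2$. Both are at most the square of \req{Eq:Vbound}. The window averages of $t^2$ and $t^4$ are $w^2/12$ and $w^4/80$, and Minkowski's inequality gives \req{Eq:pBound}.

To prove \req{Eq:ExactBound}, we include the lead. The lead and tunnel Hamiltonians do not act on the data and commute with $\hat P$. Let $\hat V_{\rm o}$ and $\hat V_{\rm c}$ be the full propagators for an open and a closed barrier, in the interaction picture of $\hat H_{\rm D}$. Equations~(\ref{Eq:Duhamel}) and (\ref{Eq:Generator}) apply to both. Opening the barrier for one window is equivalent to inserting
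\begin{align}
\hat{\mathcal S}=\hat V_{\rm c}(0,\tfrac w2)\,\hat V_{\rm o}(\tfrac w2,-\tfrac w2)\,\hat V_{\rm c}(-\tfrac w2,0)
\end{align}
into the closed-barrier evolution at the center of that window. Adding the bounds for the three factors gives $\|[\hat P,\hat{\mathcal S}]\|\le2\lambda_{\rm C}w+\kappa\lambda_{\rm D}w^2/2$. The whole stage is a product of $N$ such insertions and of closed-barrier one-period propagators, which commute with $\hat P$. The norm of its commutator with $\hat P$ is thus at most $N$ times this value, and the square of that norm bounds $P_{\rm flip}$.

\section{Propagator of the locking sequence}
\label{App:Sequence}
Let $\hat\sigma_b=\vec b\cdot\vec\sigma$ and $\hat\sigma_\perp=\vec b_\perp\cdot\vec\sigma$. The outer segments each have the propagator $\hat R=e^{-i\pi\hat\sigma_b/4}$. In the middle segment the precession axis is tilted by $2\theta+\chi$ from $z$, so that
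\begin{align}
\hat R_1=\cos\beta-i\sin\beta\,(\cos\chi\,\hat\sigma_b+\sin\chi\,\hat\sigma_\perp).
\end{align}
We have $\hat R^2=-i\hat\sigma_b$, and $\hat R\hat\sigma_\perp\hat R=\hat\sigma_\perp$ because $\hat\sigma_b$ and $\hat\sigma_\perp$ anticommute. Therefore
\begin{align}
\hat R\hat R_1\hat R=-\sin\beta\cos\chi-i\cos\beta\,\hat\sigma_b-i\sin\beta\sin\chi\,\hat\sigma_\perp .
\end{align}
Equation~(\ref{Eq:Angles}) implies $\sin\beta\cos\chi=\cos(\varphi/2)$ and $\sin\beta\sin\chi=\sin(\varphi/2)\sin\psi$. The product is then $-\cos(\varphi/2)+i\sin(\varphi/2)\,\vec n_\psi\cdot\vec\sigma$, which is \req{Eq:Monodromy}.

\section{Proof of the lower bound}
\label{App:Lower}
Under \req{Eq:Block}, the Bloch vector obeys $\dot r_z=Jr_y$ and $\dot r_y=\Delta r_x-Jr_z$. Since the evolution is a rotation, we can write $r_i(t)=\vec r(0)\cdot\vec e_i(t)$ with an orthonormal frame $\vec e_i(t)$ that satisfies
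\begin{align}
\dot{\vec e}_z=J\vec e_y,\qquad\dot{\vec e}_y=\Delta(t)\,\vec e_x-J\vec e_z .
\end{align}
In particular, $|\dot{\vec e}_y|\le\Omega$. For a Floquet state, we set $a=1-2\bar s^2=\langle gr_z\rangle/d$ and define the curve
\begin{align}
\vec\xi(t)=\vec e_z(t)-a\,\vec r(0).
\end{align}
The function $|\vec\xi|^2=1+a^2-2ar_z$ is periodic, and
\begin{align}
\frac{\langle g|\vec\xi|^2\rangle}{d}=1-a^2=\rho^2F,\qquad\rho=\frac J\Omega=2sc .
\label{Eq:Variance}
\end{align}
The curve has speed $J$ and acceleration at most $J\Omega$. We show that such a curve cannot spend much time near the origin.

For $d=1$, we average $\frac12\frac{d^2}{dt^2}|\vec\xi|^2=J^2+\vec\xi\cdot\ddot{\vec\xi}$ over a period. This gives
\begin{align}
J^2=-\langle\vec\xi\cdot\ddot{\vec\xi}\,\rangle\le J\Omega\,\langle|\vec\xi|^2\rangle^{1/2},
\end{align}
and \req{Eq:Variance} yields \req{Eq:LowerB}.

For $d\le1/3$, we first bound the chords of the curve. This step is the classical argument for Schur's comparison theorem \cite{chern1967}. Let $T=2\pi/\Omega$, let $0\le t'-t\le T$, and let $t_{\rm m}$ be the midpoint of $t$ and $t'$. The unit vector $\vec e_y$ turns at a rate of at most $\Omega$, so $\vec e_y(t_{\rm m}+v)\cdot\vec e_y(t_{\rm m})\ge\cos\Omega v$ for $|v|\le T/2$. Projecting $\dot{\vec\xi}=J\vec e_y$ on $\vec e_y(t_{\rm m})$ and integrating gives
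\begin{align}
|\vec\xi(t')-\vec\xi(t)|\ge2\rho\sin\frac{\pi(t'-t)}{T}.
\label{Eq:Chord}
\end{align}

Now fix $0<x\le1/3$, and let $\mathcal T_x$ be the set of times at which $|\vec\xi|<\rho\sin\pi x$. Any two such times have a chord shorter than $2\rho\sin\pi x$. By \req{Eq:Chord}, their separation is either below $xT$ or above $(1-x)T$. Because $2x\le1-x$, being closer than $xT$ is an equivalence relation on $\mathcal T_x$. The set thus splits into clusters of diameter at most $xT$, separated by gaps of at least $(1-x)T$. It therefore occupies a fraction of time of at most $x$.

Since $g\le1$, the times outside $\mathcal T_x$ contribute at least $d-x$ to $\langle g\rangle$. Integrating over the level sets of $|\vec\xi|^2$, and then by parts, we find
\begin{align}
\langle g|\vec\xi|^2\rangle&\ge\int_0^d(d-x)\,\partial_x\!\left(\rho^2\sin^2\pi x\right){\rm d}x\nonumber\\
&=\rho^2\int_0^d\sin^2\pi x\,{\rm d}x=\frac{\rho^2d}{2}\left[1-\sinc(2\pi d)\right].
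\end{align}
Together with \req{Eq:Variance}, this proves \req{Eq:LowerA}.

\section{Locking drives for nuclear spins}
\label{App:Nuclear}
\subsection{Spin 1/2}
We assume that the $|\omega_\alpha|$ are distinct and are not multiples of $2\pi/\tau$. The Hamiltonian in Eqs.~(\ref{Eq:Sectors}) and (\ref{Eq:Aniso}) is real and even in time. Each one-period propagator is then a symmetric matrix, so its rotation axis lies in the $xz$ plane, at some angle $\vartheta_\alpha$ from $z$. At $D_{xz}=u_j=0$ the propagator is nondegenerate, and $\vartheta_\alpha$ is therefore analytic near this point.

To first order in a transverse field $b_x(t)$, the transverse component $\zeta=r_x+ir_y$ of the nuclear Bloch vector obeys $\dot\zeta=i\omega_\alpha\zeta-ib_x$. For $b_x=\cos\nu_jt$, the periodic solution is
\begin{align}
\zeta(t)=\frac12\left(\frac{e^{i\nu_jt}}{\omega_\alpha-\nu_j}+\frac{e^{-i\nu_jt}}{\omega_\alpha+\nu_j}\right),
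\end{align}
with $\zeta(0)=\omega_\alpha/(\omega_\alpha^2-\nu_j^2)$. Adding the contributions of the static field and the three tones shows that the left side of \req{Eq:Tones} is the linear part of $\vartheta_\alpha$.

Up to nonzero row factors, the Jacobian $\partial\vartheta_\alpha/\partial u_j$ is the Cauchy matrix $1/(\omega_\alpha^2-\nu_j^2)$. It is invertible because the $\omega_\alpha^2$ are distinct and so are the $\nu_j^2$. By the implicit function theorem, the exact equations $\vartheta_\alpha=\vartheta$ have a solution for all sufficiently small $D_{xz}$ and $\vartheta$. Transfer pulses exist by the following construction.

\subsection{Arbitrary spin}
We assume that each $\hat H_\alpha$ is nondegenerate, and that its $n=2I+1$ eigenstates can be ordered such that $\hat X_\alpha$ connects all neighbors. We also assume that the $3(n-1)$ frequencies of these lines differ in magnitude from each other and from those of all other transitions driven by the $\hat X_\alpha$. We claim that a single drive $u(t)$ can then produce any three unitaries in the three sectors, up to phases. The argument is the usual one for a control system with resolved lines \cite{altafini2002}, applied to the direct sum of the sectors.

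Let $\hat H=\bigoplus_\alpha\hat H_\alpha$ and $\hat X=\bigoplus_\alpha\hat X_\alpha$. We remove the trace of each block, which only changes phases. In the eigenbasis of $\hat H$, the map $\hat X\mapsto[\hat H,[\hat H,\hat X]]$ multiplies each matrix element by its squared transition frequency. A suitable real polynomial in this map therefore isolates any one of the $3(n-1)$ lines. One more commutator with $\hat H$ gives the second quadrature of that line. These operators generate $\mathfrak{su}(n)$ in each block separately, so $i\hat H$ and $i\hat X$ generate the Lie algebra of ${\rm SU}(n)^3$. A right-invariant control system on a compact connected Lie group reaches every group element if its drift and control terms generate the Lie algebra \cite{jurdjevic1972}. This proves the claim.

Now let $\hat Z$ be a unitary that is diagonal in the desired basis $\ket m$, with evenly spaced eigenphases. We set $u=0$ inside the windows. Between them, we choose a drive that produces
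\begin{align}
e^{i\hat H_\alpha w/2}\,\hat Z\,e^{i\hat H_\alpha w/2}
\end{align}
in sector $\alpha$. Its duration defines $\tau-w$. The one-period propagator is then $\hat Z$ in every sector, up to a phase, and \req{Eq:Condition} holds exactly. The transfer pulses follow from the same claim, with the unitaries that map the eigenstates of each $\hat H_\alpha$ to the states $\ket m$ and back.

\end{document}
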